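# Cover Times of Many Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the time that $k$ independent random walks need to visit every vertex of a graph from worst-case starting positions. Finding a graph parameter that characterizes this time is an open problem of Alon, Avin, Koucký, Kozma, Lotker and Tuttle. We give such a parameter, defined from the hitting probabilities of one walk during one epoch.

For every reversible chain and every $k$, the parameter determines the expected cover time up to universal constants and an additive term of order $\log\log k$ times the hitting time of the $k$ walks. The additive term disappears on vertex-transitive graphs. On every graph, we determine up to constants the time needed to cover with probability $1-1/\log k$. The same method proves two monotonicity conjectures of Hermon and Sousi on stationary walks, one of whose inequalities needs an additive correction.

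**Keywords:** Multiple Random Walks, Cover Time, Markov Chains, Gaussian Free Field.

# 1 Introduction

The *cover time* of a graph is the expected time a random walk takes to visit all its vertices. For one walk, this quantity is well understood: Ding, Lee and Peres [4] expressed it, up to universal constants, through the maximum of the Gaussian free field.

Parallel search and exploration by mobile agents lead to the same question for $k$ independent walks. Here the answer depends on the graph in a subtler way. For $k\le n$, the walks gain a factor of order $k$ on an $n$-vertex expander, but only of order $\log k$ on a cycle [1]. On a binary tree, the gain eventually grows like $\sqrt k$ [12]. Alon et al. [1] asked for a property of the graph that characterizes this gain. Rivera, Sauerwald and Sylvester [12] determined it for several families and left the general characterization open.

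The difficulty is that many walks can cover a graph long before one walk mixes. Their positions are then far from stationary, and the last vertices are reached by rare trajectories.

## Our Work

Our approach resembles the method that Clementi, Silvestri and Trevisan [3] introduced for flooding in dynamic graphs. They divide time into *epochs* and require two properties of each epoch, whatever happened before it: a density bound and a bound on pairwise correlations. For independent agents, they reduce both properties to conditions on a single agent. Our analysis of covering has a similar outline, with two differences. Our epochs may be much shorter than the mixing time, and we combine density and correlation through a Gaussian maximum instead of the Paley–Zygmund inequality.

- *Worst-Case Starting Positions.* The density of an epoch of length $T$ is the probability $p_T(v,x)$ that a walk from $v$ visits $x$ during the epoch. The correlation $\rho_T(x,y)$ is the square root of the probability that a walk with geometric lifetime of mean $T$ goes from $x$ to $y$ and back. Let $\xi$ be the centered Gaussian vector with covariance $\rho_T$, and set

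$$\Phi(T)=\max_v\ \mathbf E\Big[\max_x \frac{\xi_x^2}{p_T(v,x)}\Big],\qquad \Theta_k=\min_{T\ge1}\ T\Big(1+\frac{\Phi(T)}{k}\Big).\tag{1}$$

  Informally, $\Phi(T)$ is the number of epochs needed for covering, and the $k$ walks share this work. We prove that the cover time is $O(\Theta_k)$. Conversely, $\Theta_k$ is at most of the order of the cover time plus $\log\log k$ times the hitting time of the $k$ walks.

- *Accuracy.* The characterization is tight up to constants on all vertex-transitive graphs, and whenever the cover time exceeds the hitting time by a factor $\log\log k$. On every graph, it gives up to constants the time to cover with probability $1-1/\log k$. For the *expected* cover time of an arbitrary graph we fall short of a constant: the factor is $O(\log\log\min\{k,n\})$. On weighted graphs, a loss of order $\log\log k$ does occur for $\Theta_k$.

- *Stationary Starting Positions.* Hermon and Sousi [8] conjectured that, up to a constant, the total work of stationary walks does not grow when one uses more walks, or shorter ones. We prove both statements.

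**Previous Works.** Multiple walks were used by Broder et al. [2] for time-space trade-offs in connectivity testing. Bounds in terms of hitting and mixing times appear in [1, 5, 7]. Two works are closest to ours.

The first is [12]. It gives min-max upper and lower bounds on the worst-case cover time, built around partial mixing times, and obtains tight estimates on families such as tori, trees, hypercubes and expanders.

The second is [8]. It proves that $k$ stationary walks cover in time $O(\lceil t_{\rm cov}/k\rceil)$, where $t_{\rm cov}$ is the cover time of one walk. It also shows that the worst-case cover time has order $t_{\rm cov}/k$ when $k$ is at most of order $t_{\rm cov}/t_{\rm mix}$. For arbitrary graphs and arbitrary $k$, the best two-sided estimate we know of is the comparison with the hitting time, which loses a factor $\log n$.

We borrow several tools. The use of the Ray–Knight theorem [6] for cover times comes from [4], and we use the stochastic domination of Lupu [10] and Zhai [14]. Representing stationary walks as excursions from an added vertex comes from [8, 12]. Truncating long walks by subtracting the local time of their tails comes from [8]. Lemma 11(b) rests on a finite version of Rost's embedding [13].

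**Paper Organization.** Section 2 fixes the notation. Section 3 states the results for worst-case starts, and Section 4 those for stationary starts. Section 5 lists open questions. The appendices contain the example showing the loss, the results we quote, and all proofs.

# 2 Preliminaries

Let $P$ be an irreducible transition matrix on a set $V$ of $n\ge2$ vertices, reversible with respect to the distribution $\pi$. This includes simple and lazy walks on connected graphs. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Logarithms are natural unless a base is shown.

For one walk $(X_t)_{t\ge0}$, let $\tau_x$ and $\tau_A$ be the first times $t\ge0$ at which it is in $x$ and in $A$. For $k$ independent walks, let $\tau^{(k)}$ be the first time by which every vertex has been visited. We consider four quantities:

- $t_{\rm cov}^{(k)}$ is the maximum of $\mathbf E[\tau^{(k)}]$ over all $k$-tuples of starting vertices.
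- $t_{\rm same}^{(k)}$ is the same maximum when all walks start at one vertex.
- $t_\pi^{(k)}$ is $\mathbf E[\tau^{(k)}]$ when the starting vertices are independent with law $\pi$.
- $t_{\rm hit}^{(k)}$ is the maximum over $v,x$ of the expected time until one of $k$ walks from $v$ visits $x$.

Clearly $1\le t_{\rm hit}^{(k)}\le t_{\rm same}^{(k)}\le t_{\rm cov}^{(k)}$.

Fix an integer $T\ge1$ and put $\theta=\theta_T=1-1/T$, with $0^0=1$. A *killed walk* takes each further step with probability $\theta$ and otherwise ends. Define

$$p_T(v,x)=\mathbf P_v(\tau_x<T),\qquad q_T(v,x)=\mathbf E_v[\theta^{\tau_x}],\qquad g_T(v,x)=\sum_{t\ge0}\theta^t\frac{P^t(v,x)}{\pi(x)}.$$

Thus $q_T(v,x)$ is the probability that a killed walk from $v$ visits $x$. The first argument may also be an initial distribution. Let $\alpha_T=\min_{v,x}p_T(v,x)$. We have

$$\theta^{T-1}\ge 1/e\ge\theta^T,\qquad\text{and hence}\qquad q_T\ge p_T/e.\tag{2}$$

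The Markov property and stationarity give

$$g_T(v,x)=q_T(v,x)\,g_T(x,x),\qquad q_T(\pi,x)\,g_T(x,x)=T.\tag{3}$$

By reversibility, $g_T$ is symmetric and positive definite. Let $\varphi^T$ be the centered Gaussian vector with covariance $g_T$, and let $\xi^T_x=\varphi^T_x/\sqrt{g_T(x,x)}$. By (3), the covariance of $\xi^T$ is

$$\rho_T(x,y)=\sqrt{q_T(x,y)\,q_T(y,x)}.$$

This is the vector used in (1). We set $\Phi(T)=\infty$ if $\alpha_T=0$, so that always $\Phi(T)\ge1/\alpha_T$. Since $q_T(x,y)g_T(y,y)=q_T(y,x)g_T(x,x)$, we also have

$$\rho_T(x,y)^2\ \le\ \frac{g_T(x,x)}{g_T(y,y)}\ \le\ \frac e{\alpha_T}.\tag{4}$$

Finally, let $\Lambda_T=\max_{x,y}g_T(x,x)/g_T(y,y)$ and $\Lambda=\sup_T\Lambda_T$. On a vertex-transitive graph, $\Lambda=1$. In general, (3) and $\pi(x)\le q_T(\pi,x)\le1$ give $\Lambda\le1/\min_x\pi(x)$, which is at most $n^2$ on an unweighted graph.

# 3 Covering from Worst-Case Positions

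Our main result holds for every number of walks and makes no assumption on mixing. The results of this section are proved in Appendix C.

**Theorem 1 (Cover Time)** *For every reversible chain and every $k\ge1$,*

$$t_{\rm cov}^{(k)}\ \lesssim\ \Theta_k\ \lesssim\ t_{\rm same}^{(k)}+t_{\rm hit}^{(k)}\,\log\log\big(16\min\{k,\Lambda\}\big).$$

The bounds on $\Lambda$ above give the following at once.

**Corollary 2** *On vertex-transitive graphs, $t_{\rm cov}^{(k)}\asymp t_{\rm same}^{(k)}\asymp\Theta_k$ for all $k$. For any reversible chain, $t_{\rm cov}^{(k)}\asymp\Theta_k$ whenever $t_{\rm cov}^{(k)}\ge t_{\rm hit}^{(k)}\log\log(16k)$. On any unweighted graph, $t_{\rm cov}^{(k)}$, $t_{\rm same}^{(k)}$ and $\Theta_k$ agree within a factor $O(\log\log(16\min\{k,n\}))$.*

Theorem 1 also gives $t_{\rm cov}^{(1)}\asymp\Theta_1$. The speed-up studied in [1] is therefore $\Theta_1/\Theta_k$, with the same accuracy.

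The iterated logarithm disappears on every graph if we ask for a slightly higher probability of success. Let $t_{\rm cov}^{(k)}(\delta)$ be the least $T$ such that $\mathbf P(\tau^{(k)}\ge T)\le\delta$ for all starting vertices. Let $t_{\rm hit}^{(k)}(\delta)$ be the least $T$ with $(1-\alpha_T)^k\le\delta$. Like $\Theta_k$, the latter depends only on hitting probabilities of one walk.

**Theorem 3** *For every reversible chain, every $k\ge16$ and every $\delta\in[1/k,\,1/\log k]$,*

$$t_{\rm cov}^{(k)}(\delta)\ \asymp\ \Theta_k+t_{\rm hit}^{(k)}(\delta).$$

The parameter can be evaluated without simulating the walks.

**Corollary 4** *For the simple or lazy walk on an unweighted graph, $\Theta_k$ can be approximated within a constant factor in deterministic time polynomial in $n$ and $\log k$.*

# 4 Covering from Stationary Positions

Stationary walks can have a speed-up much larger than $k$. On two cliques joined by an edge, it is initially exponential in $k$ [8, 12], because the expectation is dominated by the rare event that all walks start in the same clique. The first conjecture of Hermon and Sousi [8, Section 1] says that such a gain is never lost by adding walks.

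**Theorem 5 (Monotonicity in the Number of Walks)** *For every reversible chain and all $1\le j<k$,*

$$t_\pi^{(k)}\ \lesssim\ \Big\lceil \frac jk\, t_\pi^{(j)}\Big\rceil.$$

Their second conjecture fixes the length of the walks. Let $N_T$ be the expected number of independent stationary walks $(X_0,\dots,X_{T-1})$ needed to cover $V$. Let $K_T$ be the chain that jumps to a fresh sample of $\pi$ with probability $1/T$ and otherwise follows $P$. Write $t_{\rm cov}(K_T)$ for its worst-case cover time.

**Theorem 6 (Monotonicity in the Length)** *For every reversible chain and every $T\ge1$,*

$$T N_T\ \asymp\ \mathbf E\big[\max_x(\varphi_x^T)^2\big]\ \asymp\ t_{\rm cov}(K_T)+T.$$

*Moreover, $TN_T\lesssim SN_S$ for all $T\le S$, and $N_T\lesssim k$ for $T=\lceil t_\pi^{(k)}\rceil+1$.*

These are the three assertions of that conjecture, with one correction. In [8], the comparison with $t_{\rm cov}(K_T)$ is written without the term $T$. The term is necessary, since $TN_T\ge T$ while $t_{\rm cov}(K_T)$ stays bounded as $T\to\infty$. A route to two of the assertions was suggested in [8]. Both theorems are proved in Appendix D.

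# 5 Conclusions

The remaining question for reversible chains is to find a constant-factor formula for the expected cover time when it lies between $t_{\rm hit}^{(k)}$ and $t_{\rm hit}^{(k)}\log\log k$. Appendix A shows what $\Theta_k$ misses: weakly correlated vertices may still be visited by exactly the same walks.

It would also be interesting to treat non-reversible chains and walks on dynamic graphs. Our proofs use reversibility both in the Gaussian representation and in the maximum principle.

# A The Additive Term Is Needed

**Proposition 7** *For infinitely many $k$, there is a weighted path with $\Theta_k\gtrsim t_{\rm cov}^{(k)}\log\log k$.*

*Proof.* Let $J$ be large, $k=4^J$ and $W=J4^J$. On the path $0,\dots,J$, give the edge $\{i,i+1\}$ conductance $4^i$, and add a loop of conductance $W$ at each end. In the interior, the walk moves right with probability $4/5$, so it reaches an end in expected time $O(J)$.

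At an end, the walk stays put for $J$ steps with probability $\Omega(1)$. The effective conductance between the ends lies in $[3/4,1]$, so each step from an end begins a crossing with probability $\asymp1/W$. A crossing has expected length $O(J)$: from the left by the drift, and from the right by time reversal. Hence one walk covers the path in $O(J)$ steps with probability $\gtrsim J/W=1/k$, from any start. So $t_{\rm cov}^{(k)}\lesssim J$.

Now let $T\le J^2$. For $x\ge1$ we have $p_T(0,x)\le T/W$. For $x+2\le y\le J/2$,

$$q_T(y,x)\le\mathbf P_y(\tau_x<\tau_J)+q_T(J,x)\le 4^{x-y}+T4^x/W\le1/4.$$

Here we used that a killed walk has $T$ positions on average, and that an excursion from $J$ reaches $x$ with probability at most $4^x/W$. The even vertices in $[2,J/2]$ thus have pairwise correlations at most $1/2$. Lemma 8(c) below gives $\Phi(T)\gtrsim(W/T)\log J$, that is, $T\Phi(T)/k\gtrsim J\log J$. Larger values of $T$ already exceed $J\log J$. So $\Theta_k\gtrsim J\log J$. □

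# B Some Useful Inequalities

The following Gaussian facts are standard; see [9].

**Lemma 8** *Let $Y,Y'$ be centered Gaussian vectors on a finite set, and let $s^2=\max_x\mathbf E[Y_x^2]$.*

*(a) Let $Z$ be $\max_xY_x$ or $\max_x|Y_x|$. For $r\ge0$, each of $\mathbf P(Z\ge\mathbf EZ+r)$ and $\mathbf P(Z\le\mathbf EZ-r)$ is at most $e^{-r^2/2s^2}$.*

*(b) (Sudakov–Fernique) If $\mathbf E(Y_x-Y_y)^2\le\mathbf E(Y'_x-Y'_y)^2$ for all $x,y$, then $\mathbf E\max Y_x\le\mathbf E\max Y'_x$.*

*(c) (Sudakov) If $Y$ consists of $m$ standard normals with pairwise correlations at most $1/2$, then $\mathbf E\max Y_x^2\gtrsim\log m$.*

*(d) If ${\rm Cov}(Y')-{\rm Cov}(Y)$ is positive semidefinite, then $\mathbf E\max Y_x^2\le\mathbf E\max (Y'_x)^2$.*

Part (a) gives $\mathbf E\max Y_x^2\lesssim(\mathbf E\max|Y_x|)^2$. Also, $\max|Y_x|\le|Y_z|+\max Y_x-\min Y_x$ for every $z$. Therefore

$$\mathbf E\max_x Y_x^2\ \lesssim\ \min_x\mathbf E[Y_x^2]+\big(\mathbf E\max_xY_x\big)^2.\tag{5}$$

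Fix $T$ and omit it from the notation. For a nonnegative measure $\mu$ on $V$, the *soup* of $\mu$ consists of independent killed walks, with an independent Poisson$(\mu(x))$ number of them starting at each $x$. Give each visit to $x$ an independent exponential weight of mean $1/\pi(x)$. The *local time* $L^\mu(x)$ is the total weight at $x$. Its mean is the *potential*

$$G\mu(x)=\sum_y\mu(y)g(y,x).$$

The *stationary soup of level $u$* is the soup of $u\pi/T$. Its potential is $u$ everywhere, and we denote its local time by $L^{[u]}$.

**Lemma 9 ([6]; [10] and [14, Theorem 3.1])** *If $\varphi$ is independent of $L^{[u]}$, then $L^{[u]}+\frac12\varphi^2$ has the same law as $\frac12(\varphi+\sqrt{2u})^2$. Moreover, the vector $\sqrt{2L^{[u]}}$ is stochastically dominated by $\max\{\varphi+\sqrt{2u},0\}$.*

The cited theorems concern a continuous-time walk on a network, stopped when its local time at a root reaches $u$, and the free field pinned at that root. To obtain the form above, add a root $\partial$ and use conductances $\theta\pi(x)P(x,y)$ inside $V$ and $\pi(x)/T$ between $x$ and $\partial$. The excursions from $\partial$ form the stationary soup, and the free field has covariance $g$.

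# C Proof of Theorem 1

**Properties of Soups.** For a nonempty set $A\subseteq V$, write $Z_A=\max_{x\in A}|\varphi_x|$.

**Lemma 10** *(a) $\mathbf P\big(\max_A|L^{[u]}-u|>u/4\big)\le2\,\mathbf P(Z_A>\sqrt u/8)$.*

*(b) If the stationary soup of level $u$ covers $A$ with probability at least $1/4$, then $\mathbf E[Z_A^2]\lesssim u$.*

*Proof.* (a) If $Z_A\le\sqrt u/8$, then on $A$ we have $|\frac12(\varphi+\sqrt{2u})^2-u|\le u/5$ and $\frac12\varphi^2\le u/128$. Apply the identity of Lemma 9 and a union bound.

(b) By (3), the expected number of walks visiting $x$ is $u/g(x,x)$. So $g(x,x)\le4u$ on $A$. The domination in Lemma 9 gives $\mathbf P(\max_A(-\varphi)<\sqrt{2u})\ge1/4$. By Lemma 8(a) and symmetry, $\mathbf E\max_A\varphi\lesssim\sqrt u$. Now use (5). □

**Lemma 11** *(a) If $G\mu=u$ on $A$, then $L^\mu$ and $L^{[u]}$ have the same law on $A$.*

*(b) If $G\mu\le u$ on $V$, then $L^\mu$ is stochastically dominated by $L^{[2u]}$.*

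*(c) If $G\mu\le u$ on the support of $\mu$, then $G\mu\le u$ on $V$.*

*Proof.* (a) The parts of the walks from their first entrance into $A$ onwards form the soup of a measure $\mu_A$ supported on $A$. This soup has the same local times on $A$, so $G\mu_A=u$ there. The restriction of $g$ to $A$ is positive definite, so this equation determines $\mu_A$. The stationary soup leads to the same equation.

(b) Let $\nu=2u\pi/T$ and $r=2u-G\mu>0$. In the soup of $\nu$, mark each unmarked walk, whenever it is at $x$, with probability

$$a(x)=\frac{\mu(x)}{\mu(x)+\pi(x)r(x)}.$$

Let $m(x)$ be the expected number of visits to $x$ up to and including the marking times. As a row vector, $m$ is the unique solution of $m=\nu+\theta((1-a)m)P$. Since $\pi r=(\nu-\mu)\sum_t\theta^tP^t$, the vector $\mu+\pi r$ solves this equation. Hence the marking positions have intensity $am=\mu$. The parts of the walks from their marking times onwards form the soup of $\mu$.

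(c) By reversibility, $G\mu(x)=\mathbf E_x\sum_t\theta^t(\mu/\pi)(X_t)$. Apply the strong Markov property at the first visit to the support of $\mu$. □

**One Epoch.** The next two lemmas relate walks of deterministic length, started away from stationarity, to the field $\varphi$.

**Lemma 12** *Consider $k$ independent walks with arbitrary initial laws. Let $p(x)$ be the expected number of them that visit $x$ before time $T$. If $p(x)g_T(x,x)\ge3u>0$ for all $x\in A$, then*

$$\mathbf P\big(A\text{ is not covered by time }5(T-1)\big)\le16\,\mathbf P\big(Z_A>\sqrt u/24\big).$$

*Proof.* We first select pieces of the walks whose potential is exactly $u$ on $A$. Given $a\in[0,1]^A$, let an inactive walk that is at $x\in A$ at a time $t<T$ become *active* with probability $a(x)$. Let $\mu_a(x)$ be the expected number of walks activated at $x$. This is continuous in $a$. By Brouwer's theorem, the map

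$$a\ \mapsto\ \Big(\min\big\{1,\max\{0,\ a(x)+u-G\mu_a(x)\}\big\}\Big)_{x\in A}$$

has a fixed point. Fix one and write $\mu=\mu_a$. For $x\in A$,

$$G\mu(x)>u\ \Rightarrow\ a(x)=0,\qquad G\mu(x)<u\ \Rightarrow\ a(x)=1.$$

The first implication and Lemma 11(c) give $G\mu\le u$ on $V$.

Let $W_i$ be the piece of walk $i$ that starts at its activation and is killed independently. It is empty if the walk is never activated. By (3), the expected number of pieces visiting $x$ is $G\mu(x)/g(x,x)$. If $a(x)=1$, every walk that visits $x$ before time $T$ is active at that visit, so (2) gives

$$G\mu(x)\ge p(x)g(x,x)/e>u.$$

This is impossible. By the second implication, $G\mu=u$ on $A$.

Let $W_{i,1}=W_i$, and let $W_{i,2},W_{i,3},\dots$ be independent copies of it. Let $\Pi_1,\dots,\Pi_k$ be independent Poisson$(1)$ variables. The nonempty pieces $W_{i,j}$ with $j\le\Pi_i$ form the soup of $\mu$. Split each piece into a *head*, made of its first $b=4(T-1)+1$ positions, and a *tail*.

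The tails form the soup of $\theta^b\mu P^b$, whose potential is $\theta^bP^bG\mu\le u/16$. Here we used $\theta^{T-1}\le1/2$ for $T\ge2$, and $\theta=0$ for $T=1$. By Lemma 11, the total local time on $A$ is distributed as $L^{[u]}$, and that of the tails is dominated by $L^{[u/8]}$. Two applications of Lemma 10(a), with $\frac34-\frac5{32}>\frac12$, give

$$\mathbf P\big(\min_AL^{\rm head}\le u/2\big)\le4\,\mathbf P\big(Z_A>\sqrt u/24\big).\tag{6}$$

Now condition on the original walks and the pieces $W_i$, and suppose that some $x\in A$ is unvisited by time $5(T-1)$. The heads of the $W_i$ end by that time. So only copies with $j\ge2$ contribute to $L^{\rm head}(x)$, and its conditional mean is at most

$$\mathbf E[(\Pi_1-1)^+]\,G\mu(x)=u/e.$$

By Markov's inequality, $L^{\rm head}(x)\le u/2$ with conditional probability at least $1-2/e>1/4$. Comparing with (6) proves the lemma. □

**Lemma 13** *Suppose that $k$ independent walks with common initial law $\nu$ cover $A$ before time $T$ with probability at least $1/2$. If $p_{2T}(\nu,x)g_{2T}(x,x)\le u$ for all $x\in A$, then $\mathbf E\max_A(\varphi^{2T}_x)^2\lesssim ku$.*

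*Proof.* In this proof, killed walks and potentials use $\theta=\theta_{2T}$. Let $\mu(y)=\mathbf P_\nu(\tau_A<T,\ X_{\tau_A}=y)$ and

$$F(x)=\sum_{t<T}\frac{\mu P^t(x)}{\pi(x)}=\mathbf E_x\sum_{t<T}(\mu/\pi)(X_t).$$

The quantity $\pi(x)F(x)$ is at most the expected number of visits to $x$ before time $2T$ by a walk from $\nu$. So, by (2), for $x\in A$,

$$F(x)\le p_{2T}(\nu,x)\sum_{t<2T}\frac{P^t(x,x)}{\pi(x)}\le eu.$$

The strong Markov property at $\tau_A$ extends this bound to all of $V$. Since $\theta^T\le e^{-1/2}$,

$$G\mu\le\sum_{j\ge0}\theta^{jT}P^{jT}F\le7u.$$

Take a Poisson$(8k)$ number of walks from $\nu$, and give each an independent geometric lifetime. Keep the walks that enter $A$ before time $T$, and run each lifetime from the entrance. These pieces form the soup of $8k\mu$.

A lifetime allows $T-1$ steps with probability $\theta^{T-1}\ge1/2$. By Chebyshev's inequality, at least $k$ of the original walks have such a lifetime with probability at least $1/2$. This event is independent of their trajectories, so the soup covers $A$ with probability at least $1/4$. By Lemma 11(b), so does the stationary soup of level $112ku$. Apply Lemma 10(b). □

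**Many Epochs.** We now show that $m$ consecutive epochs do $m$ times the work of one. As in [3], we condition on the past at the beginning of each epoch.

**Lemma 14** *There is a universal constant $C_0$ such that $\Phi(mT)\le C_0\,(1+\Phi(T)/m)$ for all integers $m,T\ge1$.*

*Proof.* Assume $\Phi(T)<\infty$, and put $S=mT$. Fix a walk $X$ from $v$. Let $w=X_{IT}$, where $I$ is independent and uniform on $\{0,\dots,m-1\}$. For each $x$, choose a quantile $\kappa(x)>0$ such that

$$\mathbf P\big(p_T(w,x)\ge\kappa(x)\big)\ge\tfrac23,\qquad \mathbf P\big(p_T(w,x)\le\kappa(x)\big)\ge\tfrac13.$$

Define $Y_x=\xi_x^T/\sqrt{m\kappa(x)}$. For fixed $\xi^T$, apply the second inequality to a vertex maximizing $Y_x^2$. Averaging over $\xi^T$ then gives

$$\mathbf E\max_xY_x^2\le3\Phi(T)/m.\tag{7}$$

*Density.* Splitting according to the epoch of the first visit to $x$, we get

$$p_S(v,x)=\sum_{i<m}\mathbf E\big[\mathbf 1\{\tau_x\ge iT\}\,p_T(X_{iT},x)\big]\ge m\kappa(x)\big(\tfrac23-p_S(v,x)\big).$$

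Therefore

$$\frac1{p_S(v,x)}\le\frac32\Big(1+\frac1{m\kappa(x)}\Big).\tag{8}$$

*Correlation.* Fix $x\ne y$ and write $\rho_T=\rho_T(x,y)$. Let $t_1$ be the first visit to $x$, $t_2$ the next visit to $y$, $t_3$ the next visit to $x$, and so on. For a walk from any $z$, a geometric sum gives

$$\mathbf E_z\sum_j\theta_T^{t_j}=\frac{q_T(z,x)\,(1+q_T(x,y))}{1-\rho_T^2}.\tag{9}$$

Given the past at time $iT$, the times $t_j\ge iT$ form such a sequence for a walk from $X_{iT}$, with first target either $x$ or $y$. With probability at least $1/3$, both $p_T(w,x)\ge\kappa(x)$ and $p_T(w,y)\ge\kappa(y)$. So (2) and (9) give

$$\mathbf E\sum_{i<m}\ \sum_{j:\,t_j\ge iT}\theta_T^{t_j-iT}\ \ge\ \frac{m\min\{\kappa(x),\kappa(y)\}}{3e\,(1-\rho_T^2)}.\tag{10}$$

For a time $t$, let $i_0$ be the largest $i<m$ with $iT\le t$. Since $i_0T\le S-1$, (2) gives

$$\sum_{i\le i_0}\theta_T^{t-iT}\le2\theta_T^{t-i_0T}\le2\theta_S^{t-i_0T}\le2e\,\theta_S^t.$$

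By (9) applied with $S$, the left side of (10) is thus at most $4e/(1-\rho_S^2)$. Hence

$$\mathbf E(\xi^S_x-\xi^S_y)^2\le2(1-\rho_S^2)\lesssim\frac{1-\rho_T^2}{m\min\{\kappa(x),\kappa(y)\}}\le\mathbf E(Y_x-Y_y)^2.\tag{11}$$

The last step uses $a^2+b^2-2ab\rho\ge\max\{a^2,b^2\}(1-\rho^2)$.

*Conclusion.* By (11), Lemma 8(b), (5) and (7),

$$\mathbf E\max_x(\xi_x^S)^2\lesssim1+\Phi(T)/m.$$

Let $Y'_x=\xi^S_x/\sqrt{m\kappa(x)}$. It has the same variances as $Y$, and its increments have no larger variances because $\rho_S\ge\rho_T$. The same argument gives $\mathbf E\max(Y'_x)^2\lesssim\Phi(T)/m$. Finally, (8) gives

$$\frac{(\xi_x^S)^2}{p_S(v,x)}\le\frac32\big((\xi_x^S)^2+(Y'_x)^2\big).$$

Since $v$ was arbitrary, the lemma follows. □

## C.1 Covering the Whole Graph

We apply Lemmas 12 and 13 to classes of vertices on which $p(x)g(x,x)$ is nearly constant.

**Lemma 15 (Upper Bound)** *There are universal constants $\varepsilon,c>0$ such that, if $\Phi(T)\le\varepsilon k$, then from any starting vertices*

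$$\mathbf P(\tau^{(k)}\ge5T)\le e^{-ck\alpha_T}\le1/2.$$

*Proof.* Let $v_1,\dots,v_k$ be the starting vertices, and let $p(x)=\sum_ip_T(v_i,x)$. By convexity, $1/p(x)\le k^{-2}\sum_i1/p_T(v_i,x)$. Hence

$$\mathbf E\max_x\frac{\xi_x^2}{p(x)}\le\varepsilon,\qquad p(x)\ge k\alpha_T\ge1/\varepsilon.\tag{12}$$

For $j\in\mathbb Z$, let $A_j=\{x:2^j\le p(x)g(x,x)<2^{j+1}\}$. If $A_j$ is nonempty, let $x_j$ minimize $p$ on it. Then $\mathbf EZ_{A_j}\le\sqrt{2^{j+1}\varepsilon}$, and the variances of $\varphi$ on $A_j$ are at most $2^{j+1}/p(x_j)$. For small $\varepsilon$, Lemma 12 with $u=2^j/3$ and Lemma 8(a) give

$$\mathbf P(A_j\text{ is not covered before time }5T)\le16e^{-c'p(x_j)},$$

where $c'>0$ does not depend on $\varepsilon$.

Let $n_r$ be the number of indices $j$ with $2^r\le p(x_j)<2^{r+1}$. For these indices, $2^{j-r-1}<g(x_j,x_j)<2^{j-r+1}$. By (4), any two of them that are congruent modulo $4$ give vertices with correlation at most $1/2$. Lemma 8(c) and (12) then imply $n_r\le4e^{C\varepsilon2^r}$ for a universal $C$.

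For small $\varepsilon$, the total failure probability is therefore at most

$$\sum_{r:\ 2^{r+1}>k\alpha_T}64\,e^{-c'2^r/2}.$$

Since $k\alpha_T\ge1/\varepsilon$, this is at most $e^{-c'k\alpha_T/8}\le1/2$ once $\varepsilon$ is small enough. □

**Lemma 16 (Lower Bound)** *Suppose that, for every $v$, $k$ walks from $v$ cover $V$ before time $T$ with probability at least $1/2$. Then $\alpha_{2T}\ge1/(2k)$ and*

$$\Phi(2T)\ \lesssim\ k+\frac{\log\log(16\min\{k,\Lambda\})}{\alpha_{2T}}.$$

*Proof.* The first claim is a union bound over the walks. By (4), it implies $\Lambda_{2T}\le\min\{2ek,\Lambda\}$.

Fix $v$, write $p(x)=p_{2T}(v,x)$, and omit the index $2T$ from $g$, $\xi$ and $\alpha$. Define $A_j$ as in the previous proof. For nonempty $A_j$, let $U_j=\max_{A_j}|\xi_x|/\sqrt{p(x)}$. Since $U_j\le2^{-j/2}Z_{A_j}$, Lemma 13 gives $\mathbf EU_j\lesssim\sqrt k$.

Let $g_+$ and $g_-$ be the largest and smallest values of $g(x,x)$. The Gaussian variables defining $U_j$ have variance at most $\min\{1/\alpha,\ g_+2^{-j}\}$. Also, $A_j$ is empty unless $2^{j+1}>\alpha g_-$. So at most $\log_2\Lambda_{2T}+2$ nonempty classes have $2^j\le\alpha g_+$. For the $i$-th integer $j$ beyond this range, the variances are at most $2^{1-i}/\alpha$. By Lemma 8(a), for $r\ge1$,

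$$\mathbf P\Big(\max_j(U_j-\mathbf EU_j)>r/\sqrt\alpha\Big)\lesssim(\log_2\Lambda_{2T}+2)\,e^{-r^2/2}.$$

Integrating gives $\mathbf E\max_jU_j^2\lesssim k+\alpha^{-1}\log\log(16\Lambda_{2T})$. □

**Fact 17** *If $j$ independent walks with a common initial law cover $V$ before time $S$ with probability at least $1/2$, then $t_{\rm cov}^{(1)}\le2j\,(t_{\rm hit}^{(1)}+S)$.*

*Proof.* Sample a vertex from the initial law, wait until a single walk hits it, and record the next $S$ steps. Repeating this produces independent copies of the required walk. Each batch of $j$ copies succeeds with probability at least $1/2$. □

**Proof of Theorem 1.** Let $T$ attain the minimum in (1), and let $k_0=\lceil2C_0/\varepsilon\rceil$. If $k\ge k_0$, Lemma 14 gives

$$\Phi(mT)\le\varepsilon k\qquad\text{for every integer }m\ge\frac{2C_0\Phi(T)}{\varepsilon k}.\tag{13}$$

Take the least such $m$. By Lemma 15, each block of $5mT$ steps covers $V$ with probability at least $1/2$, whatever the past. So $t_{\rm cov}^{(k)}\le10mT\lesssim\Theta_k$.

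If $k<k_0$, put $S=\lceil3t_{\rm cov}^{(k_0)}\rceil$. Then $\alpha_S\ge1/(2k_0)$, so $t_{\rm hit}^{(1)}\le2k_0S$. Fact 17 gives

$$t_{\rm cov}^{(k)}\le t_{\rm cov}^{(1)}\lesssim S\lesssim\Theta_{k_0}\le\Theta_k.$$

For the second inequality, let $\ell=\lceil\log\log(16\min\{k,\Lambda\})\rceil$ and $h=\lceil3t_{\rm hit}^{(k)}\rceil$. Markov's inequality and a union bound give $\alpha_h\ge1/(2k)$. Since $\ell\le2k$,

$$\alpha_{\ell h}\ge1-\Big(1-\frac1{2k}\Big)^\ell\ge\frac\ell{4k}.$$

Lemma 16 applies to $T'=\lceil3t_{\rm same}^{(k)}\rceil+\ell h$ and gives $\Phi(2T')\lesssim k$. Hence $\Theta_k\lesssim T'$. □

**Proof of Theorem 3.** For every $S\ge t_{\rm hit}^{(k)}(\delta)$,

$$\alpha_S\ge1-\delta^{1/k}\ge\frac{\log(1/\delta)}{2k}\ge\frac{\log\log k}{2k}.\tag{14}$$

Take $S=t_{\rm cov}^{(k)}(\delta)$, which is at least $t_{\rm hit}^{(k)}(\delta)$. Since $\delta<1/2$, Lemma 16 and (14) give $\Phi(2S)\lesssim k$. So $\Theta_k\lesssim S$, which proves the lower bound.

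For the upper bound, let $k\ge k_0$ and let $T$ attain the minimum in (1). Take the least $m$ as in (13) with $mT\ge t_{\rm hit}^{(k)}(\delta)$. Then $mT\lesssim\Theta_k+t_{\rm hit}^{(k)}(\delta)$. By Lemma 15 and (14), a block of $5mT$ steps fails with probability at most $\delta^{c/2}$. Hence $\lceil2/c\rceil$ blocks suffice. If $k<k_0$, then $\delta\ge1/k_0$, and we use Theorem 1 and Markov's inequality. □

**Proof of Corollary 4.** The minimizing $T$ satisfies $T\le\Theta_k\le\Theta_1\lesssim t_{\rm cov}^{(1)}=O(n^3)$. For $T$ in this range, $p_T$ and $g_T$ are rational and computable in polynomial time. Discard the values of $T$ with $\alpha_T=0$.

In the vector $\varphi_x^T/\sqrt{g_T(x,x)p_T(v,x)}$, round each denominator to a power of two. This makes the covariance rational and changes $\Phi(T)$ by a factor of at most $4$. The expected maximum of a centered Gaussian vector can be approximated from its covariance within a constant factor, in deterministic polynomial time [4, 11]. Apply this to the vector together with its negative, for every $v$ and $T$, and square the result. □

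# D Stationary Walks: Proofs of Theorems 5 and 6

Let $\Gamma(T)=\mathbf E\max_x(\varphi_x^T)^2$ and $\sigma_T^2=\max_xg_T(x,x)$. By (3), $\Gamma(T)\ge\sigma_T^2\ge T$. For $T\le S$,

$$\sigma_T\le\sigma_S,\qquad\Gamma(T)\le2\Gamma(S).\tag{15}$$

The first inequality holds term by term in the definition of $g_T$. The second follows from Lemma 8(d), because $(1-\theta_T\lambda)^{-1}\le2(1-\theta_S\lambda)^{-1}$ for every $\lambda\in[-1,1]$.

By stationarity, $q_T(\pi,x)\le\sum_{i\ge0}\theta^{iT}p_T(\pi,x)\le2p_T(\pi,x)$. Together with (2) and (3), this gives

$$T/2\le p_T(\pi,x)\,g_T(x,x)\le eT.\tag{16}$$

**Lemma 18** *There are universal constants $C_1,c_1>0$ such that the following hold for $k$ stationary walks.*

*(a) If $kT\ge C_1\Gamma(T)$, then $\mathbf P\big(\tau^{(k)}>5(T-1)\big)\le e^{-c_1kT/\sigma_T^2}\le1/2$.*

*(b) If $\mathbf P(\tau^{(k)}<T)\ge1/2$, then $\Gamma(T)\lesssim kT$.*

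*Proof.* For (a), use (16), Lemma 12 with $A=V$ and $u=kT/6$, and Lemma 8(a). The factor $16$ is absorbed because $kT/\sigma_T^2\ge C_1$. For (b), use (16) and Lemma 13 with $u=2eT$, and then (15). □

**Proof of Theorem 5.** Put $t=t_\pi^{(j)}$ and $r=k/j$. Adding walks can only shorten the cover time, so we may assume that $r$ exceeds a large universal constant. Since $t>0$, it suffices to prove $t_\pi^{(k)}\lesssim1+t/r$.

Let $S=\lfloor2t\rfloor+1$. Lemma 18(b) applies to $j$ walks for every $T\ge S$. With (15), it gives $\Gamma(T)\lesssim j\max\{S,T\}$ for all $T$. By Lemma 18(a), there is an integer $1\le T_0\lesssim1+t/r$ such that

$$\mathbf P(\tau^{(k)}\ge5T)\le e^{-c_1kT/\sigma_T^2}\qquad\text{for all }T\ge T_0.\tag{17}$$

We compare this tail with that of $\tau^{(j)}$. Let $s$ be the least integer with $\min_xp_s(\pi,x)\ge3/4$. Since $n\ge2$, we have $s\ge2$. We need three observations.

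(i) Let $T<s$ and $a=\min_xp_T(\pi,x)$. Then $a<3/4$, and $a\le eT/\sigma_T^2$ by (16). Since $1-a\ge e^{-2a}$ in this range,

$$\mathbf P(\tau^{(j)}\ge T)\ge(1-a)^j\ge\max\big\{4^{-j},\ e^{-6jT/\sigma_T^2}\big\}.$$

In particular $t\ge(s-1)4^{-j}$, so $s\le2\cdot4^jt$.

(ii) By (15) and (16), $\sigma_T^2\le4\max\{s,T\}$ for every $T$.

(iii) For any $x,y$, a stationary walk visits $x$ during $[0,s)$ and $y$ during $[s,2s)$ with probability at least $1/2$. The strong Markov property gives $p_{2s}(x,y)\ge1/2$. Hence $t_{\rm hit}^{(1)}\le4s$, and Fact 17 gives $t_{\rm cov}^{(1)}\le2j(4s+S)$.

Let $T_1=\max\{T_0,s\}$. After time $5T_1$, we let one walk finish the covering. This gives

$$t_\pi^{(k)}\le5T_0+5\sum_{T_0\le T<s}\mathbf P(\tau^{(k)}\ge5T)+\mathbf P(\tau^{(k)}\ge5T_1)\,t_{\rm cov}^{(1)}.\tag{18}$$

Put $b=\lfloor c_1r/8\rfloor$, so that $b\ge1$ and $b\asymp r$. If $bT<s$, then (17), (15) and (i) give

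$$\mathbf P(\tau^{(k)}\ge5T)\le e^{-8jbT/\sigma_{bT}^2}\le\mathbf P(\tau^{(j)}\ge bT).$$

These terms sum to at most $t/b$. By (17), (ii) and (i), the other terms of the sum contribute at most

$$\sum_{T\ge s/b}e^{-c_1kT/(4s)}\lesssim e^{-2j}\Big(1+\frac sk\Big)\lesssim1+\frac tk.$$

Finally, by (17) and (i)–(iii), the last term of (18) is at most

$$2j(4s+S)\,e^{-c_1k/4}\lesssim j\,4^je^{-c_1k/4}(t+1)\lesssim\frac jk(t+1),$$

because $k/j$ is large. Thus $t_\pi^{(k)}\lesssim1+t/r$. □

**Proof of Theorem 6.** By Markov's inequality, $\lceil2N_T\rceil$ stationary walks cover $V$ before time $T$ with probability at least $1/2$. Lemma 18(b) gives $\Gamma(T)\lesssim TN_T$.

Conversely, let $T'=\lceil T/5\rceil$, so that $5(T'-1)\le T-1$. By Lemma 18(a), a batch of $\lceil C_1\Gamma(T')/T'\rceil$ walks covers $V$ before time $T$ with probability at least $1/2$. With (15), this gives $TN_T\lesssim\Gamma(T)$.

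Next, let $N'$ be the expected number of independent stationary killed walks needed to cover $V$. Take $u=C\Gamma(T)$ with $C$ large. By Lemma 10(a) and Markov's inequality, the stationary soup of level $u$ covers $V$ and has at most $4u/T$ walks with probability at least $1/2$. Hence $TN'\lesssim\Gamma(T)$.

In the other direction, let $m=\lceil2N'\rceil$. The soup of level $4mT$ has at least $m$ walks with probability at least $1/2$, so it covers $V$ with probability at least $1/4$. Lemma 10(b) gives $\Gamma(T)\lesssim TN'$.

The chain $K_T$ started from $\pi$ is a concatenation of independent stationary killed walks. Let $t_K$ be its expected cover time from $\pi$. Wald's identity and the memoryless lifetime give $TN'=t_K+T$. Waiting for the first jump to $\pi$ gives $t_K\le t_{\rm cov}(K_T)\le t_K+T$. Therefore $t_{\rm cov}(K_T)+T\asymp\Gamma(T)$.

The bound $TN_T\lesssim SN_S$ now follows from (15). Finally, let $T=\lceil t_\pi^{(k)}\rceil+1$. Then $k$ stationary walks cover $V$ before time $2T$ with probability at least $1/2$. By (15) and Lemma 18(b), $\Gamma(T)\le2\Gamma(2T)\lesssim kT$, so $N_T\lesssim k$. □

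# References

[1] N. Alon, C. Avin, M. Koucký, G. Kozma, Z. Lotker, and M. R. Tuttle. Many random walks are faster than one. *Combin. Probab. Comput.* 20, 2011.

[2] A. Broder, A. Karlin, P. Raghavan, and E. Upfal. Trading space for time in undirected $s$-$t$ connectivity. *SIAM J. Comput.* 23, 1994.

[3] A. Clementi, R. Silvestri, and L. Trevisan. Information spreading in dynamic graphs. arXiv preprint, 2011.

[4] J. Ding, J. R. Lee, and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175, 2012.

[5] K. Efremenko and O. Reingold. How well do random walks parallelize? *APPROX-RANDOM*, 2009.

[6] N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen, and Z. Shi. A Ray–Knight theorem for symmetric Markov processes. *Ann. Probab.* 28, 2000.

[7] R. Elsässer and T. Sauerwald. Tight bounds for the cover time of multiple random walks. *Theoret. Comput. Sci.* 412, 2011.

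[8] J. Hermon and P. Sousi. Covering a graph with independent walks. arXiv:2104.00665.

[9] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[10] T. Lupu. From loop clusters and random interlacements to the free field. *Ann. Probab.* 44, 2016.

[11] R. Meka. A PTAS for computing the supremum of Gaussian processes. *FOCS*, 2012.

[12] N. Rivera, T. Sauerwald, and J. Sylvester. Multiple random walks on graphs: mixing few to cover many. *ICALP*, 2021. Full version: arXiv:2011.07893.

[13] H. Rost. The stopping distributions of a Markov process. *Invent. Math.* 14, 1971.

[14] A. Zhai. Exponential concentration of cover times. arXiv:1407.7617.
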